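\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\clsp}{\overline{span}}
\DeclareMathOperator{\spec}{sp}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathbb N}
\newcommand{\NT}{\mathcal{NT}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Uniqueness for Nica-Toeplitz algebras]{A short proof of the uniqueness
theorem for Nica-Toeplitz algebras of right-tensor $C^*$-precategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the uniqueness theorem of
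Kwa\'sniewski and Larsen for Nica-Toeplitz algebras of well-aligned ideals in
right-tensor $C^*$-precategories over right LCM semigroups. The proof estimates
one matrix coefficient of the Fock representation at a time. It needs no
conditional expectation and no formula for norms in the core.

The conclusion is also stronger. The geometric condition of Coburn type can be
replaced by injectivity and Toeplitz covariance, and the essentiality
assumption that accompanied aperiodicity can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Coburn's theorem \cite{Cob} says that all non-unitary isometries generate the
same $C^*$-algebra. It was extended to quasi-lattice ordered groups by Nica
\cite{N} and Laca--Raeburn \cite{LR}, to $C^*$-correspondences by
Fowler--Raeburn \cite{FR}, and to product systems by Fowler \cite{F}, see also
Fletcher \cite{Fle}. Kwa\'sniewski and Larsen \cite{KL} found a common setting
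for these results and for Fell bundles over discrete groups. To a well-aligned
ideal $\KK$ in a right-tensor $C^*$-precategory $\LL$ over a right LCM
semigroup $P$ they attach a universal algebra $\NT_\LL(\KK)$ and a regular
representation $\Lambda:\NT_\LL(\KK)\to\NT^r_\LL(\KK)$ on a Fock module. Their
main theorem, \cite[Theorem 10.12]{KL}, compares five properties of a Nica
covariant representation $\Phi$ of $\KK$. Its principal assertion is that a
geometric condition on $\Phi$, together with an aperiodicity hypothesis, forces
\begin{equation}\label{eq:exotic}
\ker(\Phi\rtimes P)\subseteq\ker\Lambda,
\end{equation}
where $\Phi\rtimes P$ is the integrated form of $\Phi$.

The proof in \cite{KL}, like those in \cite{LR}, \cite{F} and \cite{Fle}, shows
that an expectation factors through $\Phi\rtimes P$. As $P$ need not be right
cancellative, this expectation may leave the algebra
\cite[Propositions 5.4 and 7.4]{KL}. Norms in its range are computed from a
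partition of $P$ indexed by initial segments \cite[Lemma 5.11]{KL}, and the
answer involves morphisms of $\LL$ that are not in $\KK$. One must then extend
$\Phi$ to $\LL$, work out how much covariance the extension retains
\cite[Lemma 9.2]{KL}, and transfer aperiodicity from $\KK$ to a larger
precategory by a result from \cite{KM}.

The present paper avoids all of these steps. To get \eqref{eq:exotic} it is
enough to bound each matrix coefficient $\langle c,\Lambda(y)c\rangle$ by a
multiple of $\|(\Phi\rtimes P)(y)\|$, where $c$ lies in a summand $\KK(s,t)$ of
the Fock module. Such a vector $c$ also defines an element $i(c)$ of the
algebra, and we observe in Lemma \ref{lem:conj} that, for $y$ in the span of
the generators,
$$
i(c)^*\,y\,i(c)=i\big(\langle c,\Lambda(y)c\rangle\big)
+(\text{terms indexed by non-trivial units})+(\text{terms strictly above }t).
$$
All terms here come from $\KK$. Those strictly above $t$ are removed by an
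approximate unit, and Toeplitz covariance says that this does not decrease the
norm of the first term. If $P$ has no non-trivial units, the proof ends there.
Otherwise the middle terms are removed by Kishimoto's argument, carried out in
the single algebra $\KK(t,t)$. The outcome is Theorem \ref{thm:main}. It
contains every assertion of \cite[Theorem 10.12]{KL}, and shows that under the
aperiodicity hypotheses \eqref{eq:exotic} is \emph{equivalent} to $\Phi$ being
injective and Toeplitz covariant. This confirms an expectation expressed in the
introduction of \cite{KL}.

The closest earlier forms of this equivalence are the following. It is proved
in \cite{KL} when $\KK$ is invariant under tensoring, and when $P$ embeds in a
group and the associated Fell bundle is aperiodic \cite[Remark 10.13]{KL}; see
\cite{KLII} for applications to product systems. For the Toeplitz algebra of a
single $C^*$-correspondence it is a theorem of Carlsen, Kwa\'sniewski and
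Ortega \cite{CKO}. For Toeplitz algebras of submonoids of groups, the principle
that faithfulness is decided by the diagonal and the units is due to Li
\cite[Corollary 5.7.3]{CELY} when the units are trivial, and to Laca and Sehnem
\cite[Section 5]{LS} in general.

Several auxiliary arguments below are not new. The definitions and the material
of Section \ref{sec:prelim} come from \cite{KL}. The induction in Proposition
\ref{prop:core} is a special case of the one in \cite[Theorem 6.1]{KL}, which
has its roots in \cite{LR} and \cite{F}. Proposition \ref{prop:C} is a direct
treatment of parts of \cite[Propositions 10.4 and 10.7]{KL}. The nested
hereditary subalgebras in Lemma \ref{lem:estimate} go back to Kishimoto
\cite{Kis}, cf.\ \cite[Lemma 5.2]{MS} and \cite[Lemma 4.2]{KS}. We prove all of
this in full, assuming only textbook facts about $C^*$-algebras and Hilbert
modules.

\section{Preliminaries}\label{sec:prelim}

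Approximate units consist of positive contractions, and finite sets may be
empty.

\subsection{LCM semigroups}
Let $P$ be a left cancellative semigroup with identity $e$ and group of units
$P^*$. We assume that $P$ is \emph{right LCM}: each non-empty intersection
$pP\cap qP$ equals $rP$ for some $r\in P$, called a right LCM of $p$ and $q$.
If $q=pk$ we write $p\leq q$ and $p^{-1}q:=k$. By left cancellation,
$p\leq q\leq p$ holds exactly when $q\in pP^*$. We write $p<q$ if $p\leq q$ and
$q\not\leq p$. For $F\subseteq P$, the condition $p\notin FP$ means that
$q\not\leq p$ for all $q\in F$.

Call $F\subseteq P$ \emph{$\vee$-closed} if any $p,q\in F$ with
$pP\cap qP\neq\emptyset$ have a right LCM in $F$. Every finite $S\subseteq P$
lies in a finite $\vee$-closed set $F\subseteq SP$: add to $S$ one generator of
each non-empty set $\bigcap_{s\in S'}sP$, where $\emptyset\neq S'\subseteq S$.

\subsection{$C^*$-precategories}
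A \emph{$C^*$-precategory} $\LL$ over $P$ is a family of Banach spaces
$\LL(p,q)$, $p,q\in P$, with associative bilinear compositions
$\LL(p,q)\times\LL(q,r)\to\LL(p,r)$ and antilinear maps
$*:\LL(p,q)\to\LL(q,p)$. One requires that $a^{**}=a$, $(ab)^*=b^*a^*$,
$\|ab\|\leq\|a\|\|b\|$, $\|a^*a\|=\|a\|^2$, and that $a^*a$ be positive in the
$C^*$-algebra $\LL(q,q)$ for $a\in\LL(p,q)$. It is a \emph{right-tensor}
$C^*$-precategory if it carries linear maps
$\LL(p,q)\ni a\mapsto a\otimes1_r\in\LL(pr,qr)$ that preserve composition and
involution, with $a\otimes1_e=a$ and $(a\otimes1_r)\otimes1_s=a\otimes1_{rs}$.

An \emph{ideal} $\KK$ in $\LL$ is a family of closed subspaces
$\KK(p,q)\subseteq\LL(p,q)$ stable under composition with $\LL$ on either side.
Let $(u_\lambda)$ be an approximate unit in $\KK(q,q)$. Since
$\|a-au_\lambda\|^2=\|(1-u_\lambda)a^*a(1-u_\lambda)\|$, we have
\begin{equation}\label{eq:au}
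a=\lim_\lambda au_\lambda\qquad\text{for }a\in\KK(p,q).
\end{equation}
In particular $a^*=\lim u_\lambda a^*\in\KK(q,p)$. A \emph{representation} of
$\KK$ is a family $\Phi$ of linear maps from the spaces $\KK(p,q)$ into one
$C^*$-algebra that preserves composition and involution. Representations and
the maps $\otimes1_r$ are contractive, by the $C^*$-identity. We call $\Phi$
\emph{injective} if it is injective on each $\KK(p,p)$.

The ideal $\KK$ is \emph{well-aligned} if
\begin{equation}\label{eq:aligned}
(a\otimes1_{q^{-1}r})(b\otimes1_{s^{-1}r})\in
\KK\big(p(q^{-1}r),\,t(s^{-1}r)\big)
\end{equation}
whenever $a\in\KK(p,q)$, $b\in\KK(s,t)$ and $qP\cap sP=rP$. By \eqref{eq:au} it
is equivalent to ask this only for $p=q$ and $s=t$, as is done in \cite{KL}. We
write $\KK\otimes1\subseteq\KK$ if $\KK(p,p)\otimes1_r\subseteq\KK(pr,pr)$ for
all $p,r\in P$. For the rest of the paper, $\KK$ is a well-aligned ideal in a
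right-tensor $C^*$-precategory $\LL$ over $P$.

\subsection{Nica covariance and the Fock representation}
A representation $\Phi$ of $\KK$ is \emph{Nica covariant} if, for
$a\in\KK(p,q)$ and $b\in\KK(s,t)$,
\begin{equation}\label{eq:Nica}
\Phi(a)\Phi(b)=
\begin{cases}
\Phi\big((a\otimes1_{q^{-1}r})(b\otimes1_{s^{-1}r})\big)
 &\text{whenever }qP\cap sP=rP,\\
0&\text{if }qP\cap sP=\emptyset.
\end{cases}
\end{equation}
Let $x\in P^*$. Taking $b=u_\lambda\in\KK(q,q)$ and $r=qx$ in
\eqref{eq:aligned} and \eqref{eq:Nica}, and passing to the limit, we get
\begin{equation}\label{eq:units}
a\otimes1_x\in\KK(px,qx)\quad\text{and}\quad\Phi(a\otimes1_x)=\Phi(a)
\qquad\text{for }a\in\KK(p,q).
\end{equation}

As representations are contractive, there is a universal Nica covariant
representation $i$. It generates the \emph{Nica-Toeplitz algebra}
$\NT_\LL(\KK)$, and each Nica covariant $\Phi$ gives a $*$-homomorphism
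$\Phi\rtimes P$ on $\NT_\LL(\KK)$ with $(\Phi\rtimes P)\circ i=\Phi$. By
\eqref{eq:Nica}, the linear span $\NT_\LL(\KK)^0$ of the spaces $i(\KK(p,q))$
is a dense $*$-subalgebra.

Regard $X_{s,t}:=\KK(s,t)$ as a Hilbert $\KK(t,t)$-module with
$\langle c,d\rangle=c^*d$. The \emph{Fock module} is the orthogonal sum
$\FF_\KK:=\bigoplus_{s,t\in P}X_{s,t}$, a Hilbert module over
$\bigoplus_{t\in P}\KK(t,t)$. For $a\in\KK(p,q)$ and $c\in X_{w,v}$ put
\begin{equation}\label{eq:Fock}
T(a)c:=
\begin{cases}
(a\otimes1_k)c\in X_{pk,v}&\text{if }w=qk\text{ with }k\in P,\\
0&\text{if }w\notin qP.
\end{cases}
\end{equation}
Since $qk\mapsto pk$ is a bijection from $qP$ onto $pP$, this defines an
adjointable operator with adjoint $T(a^*)$. If $b\in\KK(s,t)$, then $T(a)T(b)$
vanishes on $X_{w,v}$ unless $w=tk$ with $sk\in qP$. There is no such $k$ when
$qP\cap sP=\emptyset$. When $qP\cap sP=rP$, the condition says that
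$k=(s^{-1}r)l$ for some $l\in P$, and then $T(a)T(b)$ acts on $X_{w,v}$ as
composition with
$\big((a\otimes1_{q^{-1}r})(b\otimes1_{s^{-1}r})\big)\otimes1_l$. So $T$ is a
Nica covariant representation. We write $\Lambda:=T\rtimes P$. The range of
$\Lambda$ is the \emph{reduced Nica-Toeplitz algebra} $\NT^r_\LL(\KK)$.

\begin{defn}
A Nica covariant representation $\Phi$ \emph{generates an exotic Nica-Toeplitz
algebra} if $\ker(\Phi\rtimes P)\subseteq\ker\Lambda$. The ideal $\KK$ is
\emph{amenable} if $\Lambda$ is injective.
\end{defn}

\section{Toeplitz covariance and faithfulness on the core}\label{sec:core}

For a Nica covariant representation $\Phi$ and a set $F\subseteq P$ put
$$
B^\Phi_F:=\clsp\{\Phi(a):a\in\KK(q,q),\ q\in F\},
\qquad B^\Phi_\emptyset=\{0\}.
$$
By \eqref{eq:Nica}, this is a $C^*$-algebra when $F$ is $\vee$-closed. We
abbreviate $B_F:=B_F^i$. The algebra $B_P$ is the \emph{core} of
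$\NT_\LL(\KK)$.

\begin{defn}
A Nica covariant representation $\Phi$ is \emph{Toeplitz covariant} if
$\Phi(\KK(p,p))\cap B^\Phi_F=\{0\}$ whenever $F\subseteq P$ is finite and
$p\notin FP$.
\end{defn}

\begin{prop}\label{prop:core}
Let $\Phi$ be Nica covariant and put $\pi:=\Phi\rtimes P$. The following are
equivalent:
\begin{itemize}
\item[(a)] $\Phi$ is injective and Toeplitz covariant;
\item[(b)] $\pi$ is injective on $B_P$;
\item[(c)] $B_P\cap\ker\pi\subseteq\ker\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). The union of the $C^*$-algebras $B_F$, over finite
$\vee$-closed $F$, is dense in $B_P$. So it suffices to show that $\pi$ is
injective, and hence isometric, on each of them. We use induction on $|F|$, the
case $F=\emptyset$ being trivial. If $p\leq q\leq p$ for distinct $p,q\in F$,
then $F\setminus\{q\}$ is $\vee$-closed and $B_F=B_{F\setminus\{q\}}$ by
\eqref{eq:units}. Otherwise $\leq$ is a partial order on $F$. Choose a minimal
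$p\in F$ and put $F':=F\setminus\{p\}$, so that $p\notin F'P$. Then $F'$ is
$\vee$-closed and $B_{F'}$ is an ideal in $B_F$. The sum of a $C^*$-subalgebra
and a closed ideal is closed, so $B_F=i(\KK(p,p))+B_{F'}$. Suppose that
$\pi(i(a)+b)=0$ with $a\in\KK(p,p)$ and $b\in B_{F'}$. Then
$\Phi(a)\in B^\Phi_{F'}$, so $a=0$ by (a), and $b=0$ by induction.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). By (c), there is a $*$-homomorphism $B_P^\Phi\to B_P^T$
sending $\pi(b)$ to $\Lambda(b)$. Let $p\notin FP$, $a\in\KK(p,p)$ and
$\Phi(a)\in B_F^\Phi$. Then $T(a)\in B_F^T$. By \eqref{eq:Fock}, $B^T_F$
annihilates $X_{p,p}$. Thus $aa^*=T(a)a^*=0$ and $a=0$. This gives Toeplitz
covariance, and the case $F=\emptyset$ gives injectivity.
\end{proof}

\section{Projections and conditions of Coburn type}\label{sec:C}

This section places the geometric conditions of \cite{KL} relative to Toeplitz
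covariance. It is not needed to derive \eqref{eq:exotic} from the latter.

Fix a Nica covariant representation $\Phi:\KK\to\B(H)$. For $q\in P$, let $Q_q$
and $Q_{\langle q\rangle}$ be the projections onto the closed spans of
$\Phi(\KK(q,q))H$ and $B^\Phi_{qP}H$, respectively. By \eqref{eq:Nica},
$B^\Phi_{qP}$ is an ideal in $B^\Phi_P$, so $Q_{\langle q\rangle}$ lies in the
centre of $(B_P^\Phi)''$. For finite $F\subseteq P$ we therefore have
projections
$$
R_F:=\prod_{q\in F}(1-Q_{\langle q\rangle})\ \leq\
R'_F:=1-\bigvee_{q\in F}Q_q .
$$
For $a\in\LL(p,p)$, let $\overline\Phi(a)$ be the operator that vanishes on
$(1-Q_p)H$ and satisfies $\overline\Phi(a)\Phi(b)=\Phi(ab)$ for $b\in\KK(p,p)$.
It is the strong limit of $\Phi(au_\lambda)$, where $(u_\lambda)$ is an
approximate unit in $\KK(p,p)$. In particular it commutes with $R_F$, and it
equals $\Phi(a)$ if $a\in\KK(p,p)$.

\begin{defn}
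Each of the following conditions is required for all finite $F\subseteq P$ and
all $p\in P\setminus FP$:
\begin{itemize}
\item[$(C)$] the representation $a\mapsto\Phi(a)R_F$ of $\KK(p,p)$ is faithful;
\item[$(C')$] $\|R'_F\overline\Phi(a)R'_F\|=\|\overline\Phi(a)\|$ for all
$a\in\LL(p,p)$.
\end{itemize}
\end{defn}

For $q\in P^*$ the projection $Q_q$ is defined differently in \cite{KL}. This
does not affect the conditions, because $p\notin FP$ forces
$F\cap P^*=\emptyset$.

\begin{prop}\label{prop:C}
\textnormal{(a)} If $(C)$ holds, then $\Phi$ is injective and $(C')$ holds.

\textnormal{(b)} If $(C')$ holds, then $\Phi$ is Toeplitz covariant.

\textnormal{(c)} If $\KK\otimes1\subseteq\KK$ and $\Phi$ is injective and
Toeplitz covariant, then $(C)$ holds.
\end{prop}

\begin{proof}
Let $F\subseteq P$ be finite and $p\notin FP$.

(a) Injectivity is the case $F=\emptyset$ of $(C)$. For $a\in\LL(p,p)$,
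condition $(C)$ gives
$$
\|\Phi(au_\lambda)\|=\|\Phi(au_\lambda)R_F\|
=\|\overline\Phi(a)R_F\Phi(u_\lambda)\|\leq\|R_F\overline\Phi(a)R_F\|.
$$
Hence $\|\overline\Phi(a)\|\leq\|R_F\overline\Phi(a)R_F\|
\leq\|R'_F\overline\Phi(a)R'_F\|\leq\|\overline\Phi(a)\|$.

(b) If $a\in\KK(p,p)$ and $\Phi(a)\in B_F^\Phi$, then $R'_F\Phi(a)=0$. So
$\Phi(a)=0$ by $(C')$.

(c) We claim that for $s,q\in P$ and $a\in\KK(s,s)$,
\begin{equation}\label{eq:Q}
\Phi(a)Q_{\langle q\rangle}=
\begin{cases}
\Phi(a\otimes1_{s^{-1}r})&\text{if }sP\cap qP=rP,\\
0&\text{if }sP\cap qP=\emptyset.
\end{cases}
\end{equation}
In the second case $\Phi(a)B^\Phi_{qP}=0$ by \eqref{eq:Nica}. In the first case
put $a':=a\otimes1_{s^{-1}r}\in\KK(r,r)$. For $w\in qP$ we have
$sP\cap wP=rP\cap wP$, so \eqref{eq:Nica} gives
$\Phi(a)\Phi(b)=\Phi(a')\Phi(b)$ for all $b\in\KK(w,w)$. Thus
$\Phi(a)Q_{\langle q\rangle}=\Phi(a')Q_{\langle q\rangle}$, and this is
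$\Phi(a')$ because $r\in qP$.

Now let $a\in\KK(p,p)$ and $\Phi(a)R_F=0$. Expanding the product $R_F$ and
applying \eqref{eq:Q} repeatedly, we get $\Phi(a)\in B^\Phi_S$ for a finite set
$S\subseteq FP$. As $p\notin SP$, it follows that $a=0$.
\end{proof}

\section{Coefficients of the Fock representation and the uniqueness theorem}
\label{sec:main}

We first locate the diagonal matrix coefficients of $\Lambda$ inside the
universal algebra.

\begin{lem}\label{lem:conj}
Let $y\in\NT_\LL(\KK)^0$ and $c\in X_{s,t}=\KK(s,t)$. Then
\begin{equation}\label{eq:conj}
i(c)^*\,y\,i(c)=\sum_{x\in P^*}i(b_x)+z,
\qquad b_e=\langle c,\Lambda(y)c\rangle,
\end{equation}
where $b_x\in\KK(tx,t)$ is zero for all but finitely many $x$, and $z$ is a
finite sum of elements $i(a)$, $a\in\KK(p,q)$, each with $p>t$ or $q>t$.
\end{lem}

\begin{proof}
By \eqref{eq:aligned} and \eqref{eq:Nica}, a non-zero product of two generators
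is a generator. Its first index is a right multiple of the first index of the
left factor, and its second index is a right multiple of the second index of
the right factor. So $i(c^*)\,y\,i(c)$ is a finite sum of elements $i(a)$ with
$a\in\KK(p,q)$ and $p,q\in tP$. Collect in $z$ the terms with $p>t$ or $q>t$.
In the other terms $p,q\in tP^*$, and by \eqref{eq:units} we may take $q=t$.
This gives a decomposition of the required form.

To identify $b_e$, let $u\in X_{t,t}$ and apply
$\langle u,\Lambda(\,\cdot\,)u\rangle$ to both sides. Since $T(c)u=cu$, the
left side gives $u^*\langle c,\Lambda(y)c\rangle u$. For $x\neq e$, the vector
$T(b_x)u\in X_{tx,t}$ is orthogonal to $u$, as $tx\neq t$. For $a\in\KK(p,q)$
we have $T(a)u=0$ if $q>t$, and $T(a)^*u=0$ if $p>t$. So the right side gives
$u^*b_eu$. Now let $u$ run through an approximate unit in $\KK(t,t)$.
\end{proof}

\begin{defn}
Let $D$ be a $C^*$-subalgebra of a $C^*$-algebra $M$. An element $v\in M$
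satisfies \emph{Kishimoto's condition over $D$} if
$\inf\{\|dvd\|:d\in E^+,\ \|d\|=1\}=0$ for every non-zero hereditary
$C^*$-subalgebra $E$ of $D$.
\end{defn}

If $v$ satisfies this condition and a $*$-homomorphism $\pi$ of $M$ is
injective on $D$, then $\pi(v)$ satisfies it over $\pi(D)$. The next lemma
recovers $\|b_e\|$ from a sum such as \eqref{eq:conj}, up to a constant whose
value plays no role.

\begin{lem}\label{lem:estimate}
Let $D,J$ be $C^*$-subalgebras of a $C^*$-algebra $M$ with $DJ\subseteq J$ and
$D\cap J=\{0\}$, and put $N:=\clsp(MJ\cup JM)$. Let $b=b^*\in D$ and $z\in N$,
and let $v_1,\dots,v_n\in M$, $n\geq0$, satisfy Kishimoto's condition over $D$.
Then
$$
\|b\|\leq2\,\|b+v_1+\dots+v_n+z\|.
$$
\end{lem}

\begin{proof}
The algebra $J$ is an ideal in the $C^*$-algebra $D+J$, and the quotient map is
injective, hence isometric, on $D$. Let $(u_\lambda)$ be an approximate unit in
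$J$. For $a\in D$ and $w\in N$ we have $(1-u_\lambda)a(1-u_\lambda)\in a+J$ and
$(1-u_\lambda)w(1-u_\lambda)\to0$. Therefore
\begin{equation}\label{eq:quot}
\|a\|\leq\liminf_\lambda\|(1-u_\lambda)(a+w)(1-u_\lambda)\|\leq\|a+w\|.
\end{equation}
This settles the case $n=0$.

In general we may assume $b\neq0$ and, after multiplying by a real scalar, that
$\|b\|=1\in\spec(b)$. For any self-adjoint $d\in D$ with $\|d\|=1\in\spec(d)$,
let $D_d$ be the hereditary $C^*$-subalgebra of $D$ generated by the non-zero
element $(d-\frac12)_+$. In the unitization, $m:=\max(d,\frac12)$ commutes with
$d$ and satisfies $m\geq\frac12$ and $(m-d)(d-\frac12)_+=0$. So for $h\in
D_d^+$ of norm one we have $mh=dh$, and hence $h=dm^{-1}h=hm^{-1}d$. It follows
that
\begin{equation}\label{eq:her}
hdh\geq\tfrac12h^2\qquad\text{and}\qquad\|hvh\|\leq4\|dvd\|
\quad\text{for all }v\in M.
\end{equation}
Let $\varepsilon>0$ and $d_0:=b$. By Kishimoto's condition we can choose
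successively $d_k\in D_{d_{k-1}}^+$ of norm one with
$\|d_kv_kd_k\|<\varepsilon$, for $k=1,\dots,n$. Then
$D_{d_0}\supseteq\dots\supseteq D_{d_n}$. Take $h\in D_{d_n}^+$ of norm one, so
that \eqref{eq:her} holds for every $d=d_k$. Since $hbh\in D$ and $hzh\in N$,
\eqref{eq:quot} gives
$$
\tfrac12\leq\|hbh\|\leq\|h(b+z)h\|\leq\|b+v_1+\dots+v_n+z\|+4n\varepsilon .
$$
Let $\varepsilon\to0$.
\end{proof}

Two notions of aperiodicity are used in \cite{KL}. First, the group
$\{\otimes1_x\}_{x\in P^*}$ is \emph{aperiodic on $\KK$} if
$$
\inf\{\|(d\otimes1_x)bd\|:d\in E^+,\ \|d\|=1\}=0
$$
for all $t\in P$, $x\in P^*\setminus\{e\}$, $b\in\KK(tx,t)$ and all non-zero
hereditary $C^*$-subalgebras $E$ of $\KK(t,t)$. Second, a unital monomorphism
$\theta$ from $P$ into a group $G$ determines a Fell bundle $\B^\theta$ with
fibres
$$
\B^\theta_g:=\clsp\{i(a):a\in\KK(p,q),\ \theta(p)\theta(q)^{-1}=g\},
\qquad g\in G.
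$$
Here $\B^\theta_e=B_P$. The bundle is \emph{aperiodic} if all elements of
$\B^\theta_g$, $g\neq e$, satisfy Kishimoto's condition over $B_P$.

\begin{thm}\label{thm:main}
Let $\KK$ be a well-aligned ideal in a right-tensor $C^*$-precategory $\LL$
over a right LCM semigroup $P$. For a Nica covariant representation
$\Phi:\KK\to\B(H)$ consider the statements:
\begin{itemize}
\item[(i)] condition $(C)$ holds;
\item[(ii)] $\Phi$ is injective and condition $(C')$ holds;
\item[(iii)] $\Phi$ generates an exotic Nica-Toeplitz algebra;
\item[(iv)] $\Phi\rtimes P$ is injective on the core $B_P$;
\item[(v)] $\Phi$ is injective and Toeplitz covariant.
\end{itemize}
One always has \textnormal{(i)$\Rightarrow$(ii)$\Rightarrow$(v)} and
\textnormal{(iii)$\Rightarrow$(iv)$\Leftrightarrow$(v)}. Assume further one of
the following:
\begin{itemize}
\item[(1)] $P^*=\{e\}$;
\item[(2)] the group $\{\otimes1_x\}_{x\in P^*}$ is aperiodic on $\KK$;
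\item[(3)] $\B^\theta$ is aperiodic for some unital monomorphism $\theta$ from
$P$ into a group.
\end{itemize}
Then \textnormal{(v)$\Rightarrow$(iii)}, and so also
\textnormal{(ii)$\Rightarrow$(iii)}. If moreover $\KK\otimes1\subseteq\KK$,
then \textnormal{(i)--(v)} are equivalent.
\end{thm}

\begin{proof}
Proposition \ref{prop:core} gives (iii)$\Rightarrow$(iv)$\Leftrightarrow$(v).
Proposition \ref{prop:C} gives (i)$\Rightarrow$(ii)$\Rightarrow$(v), and also
(v)$\Rightarrow$(i) when $\KK\otimes1\subseteq\KK$. It remains to prove
(v)$\Rightarrow$(iii).

Assume (v) and put $\pi:=\Phi\rtimes P$. We show that
\begin{equation}\label{eq:goal}
\|\langle c,\Lambda(y)c\rangle\|\leq2\,\|c\|^2\,\|\pi(y)\|
\end{equation}
for all self-adjoint $y\in\NT_\LL(\KK)^0$ and all $c\in X_{s,t}$, $s,t\in P$.
This suffices. Indeed, by continuity \eqref{eq:goal} then holds for all
self-adjoint $y\in\NT_\LL(\KK)$. If $w\in\ker\pi$, then taking $y=w^*w$ shows
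that $\Lambda(w)$ vanishes on every $X_{s,t}$, so $\Lambda(w)=0$.

\smallskip\noindent\emph{Cases} (1) \emph{and} (2).
Decompose $i(c)^*y\,i(c)$ as in Lemma \ref{lem:conj}. The element
$b_e=\langle c,\Lambda(y)c\rangle$ is self-adjoint. The set $\{q\in P:q>t\}$ is
a right ideal, so it contains a finite $\vee$-closed set $F$ such that each
term $i(a)$, $a\in\KK(p,q)$, of $z$ has $p\in F$ or $q\in F$. We apply Lemma
\ref{lem:estimate} to
$$
M:=\B(H),\qquad D:=\Phi(\KK(t,t)),\qquad J:=B^\Phi_F .
$$
Since $F\subseteq tP$, Nica covariance gives $DJ\subseteq J$. Since
$t\notin FP$, Toeplitz covariance gives $D\cap J=\{0\}$. By \eqref{eq:au} and
its adjoint, $\pi(z)\in\clsp(MJ\cup JM)$. In case (1) there are no terms $b_x$
with $x\neq e$. In case (2), \eqref{eq:Nica} with $r=tx$ gives
$$
\Phi(d)\Phi(b_x)\Phi(d)=\Phi\big((d\otimes1_x)b_xd\big),\qquad d\in\KK(t,t).
$$
As $\Phi:\KK(t,t)\to D$ is an isomorphism, each $\Phi(b_x)$ with $x\neq e$
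therefore satisfies Kishimoto's condition over $D$. Hence
$$
\|b_e\|=\|\Phi(b_e)\|\leq2\Big\|\sum_{x\in P^*}\Phi(b_x)+\pi(z)\Big\|
=2\,\|\Phi(c)^*\pi(y)\Phi(c)\|,
$$
which implies \eqref{eq:goal}.

\smallskip\noindent\emph{Case} (3).
Write $y=b+v_1+\dots+v_n$ with $b\in B_P$ and $v_k\in i(\KK(p_k,q_k))$,
$p_k\neq q_k$. Averaging this expression with its adjoint, we may assume
$b=b^*$. Since $P$ embeds in a group, $p_kl\neq q_kl$ for all $l\in P$. So
$\langle c,\Lambda(v_k)c\rangle=0$ by \eqref{eq:Fock}, and
$\|\langle c,\Lambda(y)c\rangle\|\leq\|c\|^2\|b\|$. Each $v_k$ satisfies
Kishimoto's condition over $B_P$, and $\pi$ is injective on $B_P$ by
Proposition \ref{prop:core}. Lemma \ref{lem:estimate} with $D=\pi(B_P)$ and
$J=\{0\}$ now gives $\|b\|=\|\pi(b)\|\leq2\|\pi(y)\|$, and \eqref{eq:goal}
follows.
\end{proof}

\begin{rem}
In \cite[Theorem 10.12]{KL}, hypothesis (2) includes the requirement that $\KK$
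be essential in the right-tensor $C^*$-precategory that it generates. The proof
above has no use for it, because it evaluates $\Phi$ only on $\KK$.
\end{rem}

The next statement contains \cite[Corollary 10.14]{KL}.

\begin{cor}[Uniqueness theorem]
Let $\KK$ be amenable, and assume one of \textnormal{(1)--(3)}. For a Nica
covariant representation $\Phi:\KK\to\B(H)$, the homomorphism $\Phi\rtimes P$
is faithful if and only if $\Phi$ is injective and Toeplitz covariant.
Condition $(C)$ is sufficient for this, and it is also necessary when
$\KK\otimes1\subseteq\KK$.
\end{cor}

\begin{proof}
Since $\ker\Lambda=\{0\}$, statement (iii) of Theorem \ref{thm:main} says that
$\Phi\rtimes P$ is faithful.
\end{proof}

A standard example shows that (v) is strictly weaker than (ii).

\begin{ex}[The Cuntz algebra $\mathcal O_\infty$]
Let $P=\N$, and let $V$ be a Hilbert space with orthonormal basis
$(e_k)_{k\geq1}$. Let $\LL(m,n)$ and $\KK(m,n)$ consist of the bounded and of
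the compact operators $V^{\otimes n}\to V^{\otimes m}$, respectively, with the
usual tensoring. Take isometries $S_k\in\B(H)$, $H\neq\{0\}$, with
$\sum_kS_kS_k^*=1$ strongly. Sending the matrix unit $e_\nu\mapsto e_\mu$ to
$S_\mu S_\nu^*$, for finite words $\mu,\nu$, defines a Nica covariant
representation $\Phi$. Here $Q_1=1$, so $(C)$ and $(C')$ fail for $p=0$ and
$F=\{1\}$.

On the other hand, suppose that $a\in\KK(p,p)$ and $\Phi(a)\in B_F^\Phi$, where
all elements of $F$ exceed $p$. Let $\mu$ be a word of length $p$. If $\nu$ is
longer than $\mu$, then $S_\nu^*S_\mu S_k=0$ for all large $k$. Hence
$\|ae_\mu\|=\|\Phi(a)S_\mu S_k\|\to0$ as $k\to\infty$, and so $a=0$. Thus
$\Phi$ satisfies (v), and Theorem \ref{thm:main} applies to it.
\end{ex}

\end{document}
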